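\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Pol}{\mathcal P}
\newcommand{\spn}{\operatorname{span}}

\title{\bf Hypergeometric solutions of Fokker-Planck like equations with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all solutions of the Fokker-Planck equation that are degenerate hypergeometric functions of a finite sum $\sum a_i(t)f_i(x)$. We do the same for its non-linear generalization with any diffusion exponent $m>1$. The drift is an arbitrary analytic function, the number of terms is unrestricted, and no symmetry or invariant subspace is assumed. The non-linear list consists of four families and one sporadic solution, which exists only for $m=(11+\sqrt{37})/14$.

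\vskip 3mm
\noindent{\bf Keywords:} Fokker-Planck equations, porous medium equation, generalized separation of variables, hypergeometric functions.
\end{abstract}

\section{Introduction}

This paper determines the drifts $K(x)$ for which the Fokker-Planck (FP) equation
\begin{equation}\label{fp}
\frac{\partial g}{\partial t}=-\frac{\partial}{\partial x}[K(x)g]+\frac Q2\,\frac{\partial^2 g^m}{\partial x^2}
\end{equation}
has solutions of hypergeometric form. Here $g$ is a density and $Q>0$ is constant. The value $m=1$ gives the ordinary equation \cite{risken}, and $m\ne1$ gives the non-linear one of Plastino and Plastino \cite{pp}.

Plastino and Rocca \cite{pr} obtained both equations from hypergeometric differential equations, by means of the Kummer and Gauss functions
\begin{equation}\label{ansatz}
g=\Phi(a,a,z)=e^z,\qquad
g^m=F\Big(\frac{m}{1-m},b;b;z\Big)=(1-z)^{m/(m-1)},
\end{equation}
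respectively. Their $z$ is linear in $x$ and $t$ and their drift is constant. For other drifts they had to postulate the equation.

Some restriction on $z$ is needed, since every positive function has the form (\ref{ansatz}). We ask only that $z$ have {\it finite rank}:
\begin{equation}\label{rank}
z(x,t)=\sum_{i=1}^n a_i(t)f_i(x),\qquad n\ \text{arbitrary}.
\end{equation}
For every $m\geq1$ we list all pairs $(K,g)$ with this property, leaving aside stationary solutions (Theorems \ref{linear} and \ref{nonlinear}). Four terms always suffice for $m=1$, and three for $m>1$.

Many such solutions are known. For $m=1$, the drifts that we reach are those for which Lie symmetries give exact solutions \cite{bluman,craddock}. For $m>1$ there are the $q$-Gaussians of affine drifts \cite{pp,tb,ow} and the solutions of Lenzi et al.\ \cite{lenzi} for $K=kx+\kappa x^{-m}$. Without drift there are also the dipole and the separable solutions, collected in \cite{ivanova}. The methods of invariant subspaces and invariant sets \cite{gs}, conditional symmetries \cite{qe} and functional separation \cite{polyanin} construct solutions from a prescribed ansatz. In finance, a related problem is treated in \cite{filipovic} for polynomial $f_i$. The sums of several $q$-exponentials in \cite{deppman} are a different ansatz, which we do not consider.

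What is new here is completeness for individual solutions, with $K$, $n$ and the $f_i$ all unknown. This does not reduce to classifying invariant subspaces: the sporadic solution below spans a plane that is not invariant. We have found neither that solution nor the general form of the drifts of Section \ref{oneterm} in the literature.

\section{Separation of variables with any number of terms}

All data are real analytic for $x$ in an interval $I$ and $t$ in a compact interval $J$. We shrink $I$ freely. Primes denote $x$-derivatives unless another argument is indicated, and $\Pol_k$ denotes the polynomials of degree at most $k$. Constants implied by $\lesssim$ and $\asymp$ do not depend on $x$.

Both FP equations will be brought to the form
\begin{equation}\label{abstract}
u_t=N(u)+Lu+f,\qquad u(\cdot,t_0)=0 .
\end{equation}
Here $N(u)=B(u,u)$ is a quadratic differential operator that does not involve the drift, $B$ is symmetric, and $L$ is linear. Let $W\neq0$ be the complex span of the functions $u(\cdot,t)$. It is finite dimensional, and (\ref{abstract}) gives
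\begin{equation}\label{LW}
f\in W,\qquad LW\subset W+B(W,W).
\end{equation}
Our aim is to compute $W$ from $N$ alone. For this we look at the trajectory from infinity, as in the Kowalevski-Painlev\'e test.

Let $X\subset W$ be the Zariski closure of the curve $t\mapsto u(\cdot,t)$. It is irreducible, because the curve is analytic. Let $\hat X\subset\C\times W$ be the closure of $\{(s,su):s\in\C,\ u\in X\}$, and let $\bar X$ be the corresponding projective variety.

For $(s,y)\in\hat X$ the function $N(y)+sLy+s^2f$ lies in $W$. It defines a vector field tangent to $\hat X$ that keeps $s$ fixed. The local flow therefore preserves each irreducible component of $\hat X\cap\{s=0\}$. We call these components the {\it cones at infinity}. Each has the same dimension as $X$.

An irreducible algebraic cone $C\neq0$ in $W$ is {\it invariant} if $N(C)\subset W$ and the flow of $N$ preserves $C$. The cones at infinity are invariant. A {\it profile} is a function $\varphi\neq0$ with $N(\varphi)=\alpha\varphi$ for a constant $\alpha$. To a profile we attach the operator
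\[
\Lambda=2B(\varphi,\cdot\,).
\]
We will check for each equation that every invariant cone contains a profile.

\begin{lemma}\label{span}
Choose a profile $\varphi$ in each cone at infinity.

{\rm(a)} We have $W=\sum_\varphi W_\varphi$, where $W_\varphi$ contains the cone of $\varphi$ and has a filtration $\C\varphi=W^0\subset W^1\subset\dots\subset W^k=W_\varphi$ with
\begin{equation}\label{flag}
\Lambda W^i\subset W^i+B(W^{i-1},W^{i-1}).
\end{equation}

{\rm(b)} Suppose that $X$ is a curve and $\alpha\neq0$. Each branch of $\bar X$ through $\varphi$ carries a Puiseux series $u=\sum_{r\geq-1}t^ru_r$ that solves the differential equation in (\ref{abstract}). Its coefficients lie in $W$, $u_{-1}=-\varphi/\alpha$, and
\begin{equation}\label{rec}
\Big(r+\frac\Lambda\alpha\Big)u_r=\sum_{\substack{i+j=r-1\\ i,j>-1}}B(u_i,u_j)+Lu_{r-1},\qquad -1<r<1 .
\end{equation}
In the sum in {\rm(a)}, $W_\varphi$ may be replaced by the span of the $u_r$ with $r<0$ over these branches.
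\end{lemma}

\begin{proof}
Take a linear form $\ell_0$ with $\ell_0(\varphi)=1$, and use the chart $\ell_0(y)=1$ of $\bar X$. Let $\mathcal O$ be the local ring at $(0,\varphi)$, and let $\mathfrak m$ be the maximal ideal of $\bar{\mathcal O}=\mathcal O/(s)$. The vector field induces a derivation $\delta$ of $\mathcal O$ with
\[
\delta s=-\kappa s,\qquad N(y)+sLy+s^2f=\delta y+\kappa y,\qquad \kappa(0,\varphi)=\alpha .
\]
It descends to $\bar{\mathcal O}$. It preserves $\mathfrak m$, because $\delta y$ vanishes at $(0,\varphi)$.

Let $W^i$ be the smallest subspace such that $y\in\bar{\mathcal O}\otimes W^i$ modulo $\mathfrak m^{i+1}$, and put $W_\varphi=\bigcup W^i$. Writing $y=\varphi+y_1$, we have over $\bar{\mathcal O}$
\[
\Lambda y_1=\delta y+\kappa y-\alpha\varphi-N(y_1).
\]
Modulo $\mathfrak m^{i+1}$, the first three terms on the right have coefficients in $W^i$. The last depends only on $y_1$ modulo $\mathfrak m^i$. Since $\Lambda\varphi=2\alpha\varphi$, this gives (\ref{flag}).

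If a linear form $\ell$ vanishes on $W_\varphi$, Krull's intersection theorem gives $\ell(y)\in s\mathcal O$. Hence $\ell$ vanishes on the cone of $\varphi$, and $\ell(u)=\ell(y)/s$ is regular at $(0,\varphi)$. If this holds for all the chosen profiles, $\ell(u)$ has no polar divisor on the normalization of $\bar X$, so it is constant. As $X$ contains $0$ and spans $W$, we get $\ell=0$. This proves (a).

In case (b) the flow of (\ref{abstract}) satisfies $ds/dt=-\kappa$ along the branch. After a shift of time $t\sim-s/\alpha$, so a root of $t$ is a local parameter. Expanding $u=y/s$ gives the series and (\ref{rec}). A form that kills the $u_r$ with $r<0$ has no pole on the branch, and the preceding argument applies.
\end{proof}

We record one consequence. Let $Z$ be a space of functions with $\varphi\in Z$ and $B(Z,Z)\subset Z$. If $W_\varphi\not\subset Z$, take the first $W^i\not\subset Z$ and an eigenvector of $\Lambda$ on $(W^i+Z)/Z$. This yields
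\begin{equation}\label{first}
\chi\in W_\varphi\setminus Z,\qquad \mu\in\C,\qquad(\Lambda-\mu)\chi\in Z .
\end{equation}

\section{Hypergeometric solutions of the linear Fokker-Planck equation}

Let $m=1$ and $g=\Phi(a,a,z)=e^z$, and rescale time so that $Q=2$. Put
\[
\psi=z(\cdot,t_0),\qquad y=z-\psi,\qquad u=y',\qquad H=2\psi'-K.
\]
Eq.\ (\ref{fp}) becomes
\begin{equation}\label{lin}
y_t=u'+u^2+Hu+f_0,\qquad f_0=\psi''+\psi'^2-K\psi'-K' .
\end{equation}
If $u\equiv0$, then $f_0$ is constant and $g=e^{f_0t}g_0(x)$. Otherwise, differentiating (\ref{lin}) gives (\ref{abstract}) with $N(u)=(u^2)'$ and $Lu=u''+(Hu)'$.

Let $Y$ be the space of all primitives of elements of $W$. It contains $y_t$ and $f_0$, so
\begin{equation}\label{inY}
u'+u^2+Hu\in Y\qquad\text{for every }t .
\end{equation}
In particular $H$ continues meromorphically wherever $W$ continues. At a fixed $x$, $|u|$ takes every value between $0$ and $\|u\|=\max_J|u|$. Hence $\max_J|u(u+H)|\gtrsim\|u\|(\|u\|+|H|)$, and (\ref{inY}) gives
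\begin{equation}\label{linest}
\|u\|\,(\|u\|+|H|)\lesssim\sum_\chi(|\chi|+|\chi''|),
\end{equation}
where $\chi$ runs over a basis of $Y$.

Up to a factor, the profiles are $1$ and $x-x_0$. The flow of $N$ preserves the condition $u(x_1)=0$ for each $x_1\in I$. By induction on the dimension, every invariant cone contains a profile. A cone of dimension at least two contains $x-x_1$ for every $x_1$, and so it also contains $1$. Thus in Lemma \ref{span} we can choose $\varphi=1$, unless $X$ is a curve and $\varphi=x-x_0$.

For $\varphi=1$ we have $\Lambda=2\,d/dx$. By (\ref{flag}), $W_\varphi$ consists of exponential polynomials. For $\varphi=x$, after a translation, (\ref{rec}) reads
\begin{equation}\label{linrec}
(xu_r)'+ru_r=\sum_{\substack{i+j=r-1\\ i,j>-1}}(u_iu_j)'+Lu_{r-1}.
\end{equation}
By induction, each $u_r$ with $-1<r<0$ is a finite sum of terms $x^k\log^jx$ with $k<0$.

Suppose that $W$ contains an exponential polynomial that is not affine. Along a suitable ray to infinity, a single term $x^ke^{cx}$ dominates all the terms occurring in $W$, and it grows faster than $|x|$. The right side of (\ref{linest}) is then $O(|x|\,\|u\|)$. So $\|u\|\lesssim|x|$, a contradiction.

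Suppose next that a branch has a non-zero $u_r$ with $-1<r<0$. The first one is $cx^{-r-1}$. Along a ray into $x=0$ the right side of (\ref{linest}) is $O(\|u\|/|x|)$, so $H$ and all the elements of $W$ are $O(1/|x|)$. Now use (\ref{linrec}) at the level $2r+1$.
\begin{itemize}
\item If $r\neq-1/2$, its right side is $c^2(x^{-2r-2})'$. Then $u_{2r+1}$ contains the power $x^{-2r-3}$, which is too singular.
\item If $r=-1/2$, it integrates to $u_0+H/2=c^2/x^2+{\rm const}/x$, which is also too singular.
\end{itemize}

We conclude that $W\subset\Pol_1$. By (\ref{inY}), $H$ is affine if $W=\Pol_0$ or $W=\Pol_1$. In the remaining case $W=\C x$ after a real translation, and $H=c_1x+2\rho/x$.

Finally, let $V'=K$ and
\[
U=\frac{K'}2+\frac{K^2}4 .
\]
Then $(\psi-V/2)'=H/2$ and $U=H'/2+H^2/4-f_0$, with $f_0\in Y$. This gives the forms of $U$ and $g$ below. The equations for the coefficients, and the converse, follow by substitution.

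\begin{theorem}\label{linear}
Let $m=1$ and $Q=2$. The solutions $g=e^z$ of (\ref{fp}) with $z$ of finite rank are exactly the following, up to translation of $x$.
\begin{enumerate}
\item[\rm(i)] Single modes $g=e^{\mu t}g_0(x)$, which exist for every drift.
\item[\rm(ii)] $U=Ax^2+A_1x+A_0$ and $g=\exp(V/2+ax^2+bx+c)$, where
\[
\dot a=4a^2-A,\qquad\dot b=4ab-A_1,\qquad\dot c=2a+b^2-A_0 .
\]
\item[\rm(iii)] $U=Ax^2+A_0+\rho(\rho-1)/x^2$ and $g=|x|^\rho\exp(V/2+ax^2+c)$, where
\[
\dot a=4a^2-A,\qquad\dot c=(4\rho+2)a-A_0 .
\]
\end{enumerate}
\end{theorem}

The drifts in (ii) and (iii) are themselves confluent hypergeometric. Indeed $K=2\Psi'/\Psi$, where $\Psi''=U\Psi$. For $A\neq0$ the latter equation is solved in case (iii) by
\[
x^\rho e^{-\sqrt A\,x^2/2}\,\Phi\Big(\frac{2\rho+1}4+\frac{A_0}{4\sqrt A},\ \rho+\frac12,\ \sqrt A\,x^2\Big)
\]
and by the same function with $1-\rho$ in place of $\rho$, with the usual logarithmic modifications \cite{dlmf}. Case (ii) corresponds to $\rho=0,1$ after a translation. For $A=0$ one gets Airy, Bessel or elementary functions.

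\section{Non-linear Fokker-Planck equation}

For $m>1$, Eq.\ (\ref{fp}) describes slow diffusion in a force field, as in a porous medium \cite{frank}. Put
\[
\sigma=m-1,\qquad\nu=\frac1\sigma,\qquad\gamma=\frac\sigma m,\qquad p=\frac{Qm}{2\sigma}\,g^\sigma,\qquad w=p'-K .
\]
By (\ref{ansatz}) the pressure $p$ is proportional to $1-z$, so it has finite rank exactly when $z$ does. Eq.\ (\ref{fp}) becomes
\begin{equation}\label{pressure}
p_t=\sigma pw'+p'w .
\end{equation}
We classify the non-stationary solutions of (\ref{pressure}) of finite rank, of either sign. With $\psi=p(\cdot,t_0)$, $\omega=w(\cdot,t_0)$ and $u=p-\psi$, we obtain (\ref{abstract}) with
\begin{equation}\label{NLf}
\begin{gathered}
N(u)=\sigma uu''+u'^2,\qquad f=\sigma\psi\omega'+\psi'\omega,\\
Lu=\sigma\psi u''+(\psi'+\omega)u'+\sigma\omega'u .
\end{gathered}
\end{equation}
Note that $N(x^k)=k(mk-\sigma)x^{2k-2}$.

\subsection{Profiles}

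For a profile, $j=\varphi^\nu\varphi'$ satisfies
\begin{equation}\label{j}
j'=\nu\alpha\varphi^\nu,\qquad j^2-\frac{2\alpha}{m+1}\,\varphi^{1+2\nu}={\rm const}.
\end{equation}
Up to a factor and a complex translation, the profiles with $\alpha=0$ are therefore $1$ and $x^\gamma$. For $\alpha\neq0$ they are $x^2$, which has $\alpha=\alpha_0=2m+2$, and
\begin{equation}\label{bous}
\varphi=(1-\zeta^2)^{\sigma/(m+1)},\qquad x=c\,\zeta\,F\Big(\frac12,\frac1{m+1};\frac32;\zeta^2\Big),
\end{equation}
where $\zeta$ is a multiple of $j$. We call (\ref{bous}) a {\it Boussinesq profile}.

Such a profile vanishes at two distinct points $x_\pm$, where $\zeta=\pm1$. Near a zero $x_0$ it has the form $(x-x_0)^\gamma h((x-x_0)^{2-\gamma})$, with $h$ holomorphic and $h(0)\neq0$. There $(x-x_0)^{2-\gamma}$ is a holomorphic local coordinate for $\zeta$. As $\zeta\to\infty$ we have $\varphi\asymp x^2$. Since $d\zeta/dx$ grows sublinearly in $\zeta$, the profile continues along any path until it meets a zero.

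The next proof uses a residue argument familiar from the theory of algebraic foliations \cite{jouanolou}.

\begin{lemma}\label{exists}
Every invariant cone contains a profile.
\end{lemma}

\begin{proof}
Take a minimal invariant subcone $C$. If $\dim C=1$ we are done.

The flow preserves the condition $u(x_1)=u'(x_1)=0$, since $N(u)$ and $N(u)'$ lie in the ideal generated by $u$ and $u'$. Choosing $x_1$ so that $u(x_1)$ does not vanish identically on $C$, we see that $\dim C\geq3$ contradicts minimality.

Let $\dim C=2$. The singular locus is invariant, so the projective curve of $C$ is smooth. For a local holomorphic section $y(\tau)$ of the cone, write $N(y)=A_0y+A_1\,dy/d\tau$. The coefficient $A_1$ has no zeros, because $C$ contains no profile. For a linear form $\ell$ that is not zero on $C$, the differential $d\log\ell(y)+(A_0/A_1)\,d\tau$ does not depend on the section or on $\tau$. It has poles, and all its residues are positive. This contradicts the residue theorem.
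\end{proof}

\subsection{An estimate for the flux}

Until Section \ref{oneterm} we assume that $\dim W\geq2$.

By (\ref{flag}), $W_\varphi$ is obtained by solving successive linear equations with leading coefficient $\sigma\varphi$. It therefore continues along any path on which $\varphi$ is holomorphic and non-zero. For two independent $\chi\in W$, the relations $L\chi\in W+B(W,W)$ form a linear first order system for $(\psi,\omega)$. Its determinant is a non-zero multiple of the Wronskian of the two functions.

Hence $W$, $\psi$ and $\omega$ continue along all paths that avoid a certain countable set. All paths and rays below avoid this set, except possibly at their end points. This requires only a small deformation of a path, and it excludes only countably many directions for a ray.

At each $x$, the functions $p(x,\cdot)$ and $w(x,\cdot)$ lie in a fixed finite dimensional space $T$ of analytic functions of $t$. Let $\|p\|$ and $\|w\|$ be their maximum moduli on $J$. For $\chi\in W$ we have
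\[
|\chi|+|\psi|\lesssim\|p\|,\qquad|\chi'|+|\omega|\lesssim\|w\| .
\]

\begin{lemma}\label{flux}
{\rm(i)} If some $\chi\in W$ has $|\chi'|\gtrsim1$ along a ray into a finite point, then $\|p\|^\nu\|w\|$ is bounded on that ray.

{\rm(ii)} No $\chi\in W$ satisfies both $\chi\to\infty$ and $\chi'/x\to\infty$ along a ray to infinity.
\end{lemma}

\begin{proof}
Let $G(x)=\int_J|p|^\nu|w|\,dt$. Homogeneity and compactness in $T$ give $G\asymp\|p\|^\nu\|w\|$. Eq.\ (\ref{pressure}) says that $(p^\nu w)'=\nu p^{\nu-1}p_t$. So along a ray
\[
|G'|\leq\nu\int_J|p|^{\nu-1}|p_t|\,dt\lesssim\|p\|^\nu\lesssim\frac G{\|w\|}.
\]
To justify the middle inequality, it suffices to work near a given unit vector of $T$. There $p$ is a product of a fixed number of factors $t-t_i$ and of a function that is uniformly regular and non-zero near $J$. The integrand is then $\lesssim1+\sum|t-t_i|^{\nu-1}$, and its integral is bounded.

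Gronwall's inequality now gives (i). Under the hypothesis of (ii) it gives $G=O(|x|^\varepsilon)$ for every $\varepsilon>0$, whereas $G\gtrsim|\chi|^\nu|\chi'|\gtrsim|x|$.
\end{proof}

In particular, if $x^k\in W$ for some $0<k<1$, then all of $W$ tends to zero at $x=0$.

We also need a fact about the Gegenbauer equation
\begin{equation}\label{geg}
(1-\zeta^2)\rho_{\zeta\zeta}-2c\zeta\rho_\zeta+\mu\rho=\text{a polynomial},\qquad c>1 .
\end{equation}
{\it A solution on $(-1,1)$ that stays bounded along a ray into each end point is a polynomial.} Indeed, at $\pm1$ there is a holomorphic particular solution, and the exponents are $0$ and $1-c<0$. So $\rho$ is entire, and infinity is a regular singular point.

\subsection{The time-dependent part of the pressure}

{\bf Step 1. No cone at infinity contains a Boussinesq profile.}

Suppose that one contains such a $\varphi$. By Lemma \ref{flux}(i), every element of $W$ is $O(\varphi)$ along a ray into each of $x_\pm$.

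If $W_\varphi\neq\C\varphi$, apply (\ref{first}) with $Z=\C\varphi$ and write $\chi=\varphi\rho$. We have
\[
\Lambda(\varphi\rho)=\varphi\,(2\alpha\rho+\sigma\varphi\rho''+2m\varphi'\rho').
\]
By (\ref{j}), $\rho$ then solves (\ref{geg}) with $c=(2m+1)/(m+1)$ and a constant right side. Thus $\rho$ is a polynomial in $\zeta$. Lemma \ref{flux}(ii) forces it to be constant, contrary to $\chi\notin Z$. So $W_\varphi=\C\varphi$.

Let $\tilde\varphi$ be any profile in $W$. It tends to zero at both $x_+$ and $x_-$, so it is also a Boussinesq profile. Consider $\tilde\varphi/\varphi$ as a function of the parameter $\zeta$ of $\varphi$.
\begin{itemize}
\item It is holomorphic at $\zeta=\pm1$, by the local form of the zeros.
\item It continues along every path avoiding $\pm1$. Otherwise the path would meet a zero of $\tilde\varphi$ at which $\varphi\neq0$, contrary to Lemma \ref{flux}(i).
\item It is bounded. By (\ref{j}), $|\tilde\varphi|^{1/2}$ has bounded $x$-derivative where $|\tilde\varphi|\geq1$. A radial path in $\zeta$ has $x$-length $O(|\varphi|^{1/2})$.
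\end{itemize}
By Liouville's theorem, $\tilde\varphi\in\C\varphi$. Lemma \ref{span} then gives $\dim W=1$, a contradiction.

\medskip\noindent
{\bf Step 2. A cone at infinity $C$ with $\dim C\geq2$ contains a profile with $\alpha=0$.}

By Lemma \ref{exists} and Step 1 we may suppose that it contains $\varphi=x^2$. Then
\begin{equation}\label{lambda}
\Lambda x^k=\lambda(k)x^k,\qquad\lambda(k)=\sigma k(k-1)+4k+2\sigma .
\end{equation}
By Lemma \ref{span}(a), $C$ consists of finite sums of terms $x^k\log^jx$.

Order these terms lexicographically by $({\rm Re}\,k,\pm{\rm Im}\,k,j)$. Suppose that, for either sign, the largest term occurring in $C$ exceeds $x^2$. Then $N(u)$ contains a still larger term for generic $u\in C$. This is impossible, since $N(u)\in\spn C$.

Hence $u=a(u)x^2+o(x^2)$ on $C$, where $a$ is linear and $a(N(u))=\alpha_0a(u)^2$. The cone $C\cap\{a=0\}$ is non-zero and is preserved by the flow. It contains a profile, which is neither a square nor a Boussinesq profile.

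\medskip\noindent
{\bf Step 3. Profiles with $\alpha=0$.}

For $\varphi=1$ we have $\Lambda=\sigma\,d^2/dx^2$, and we claim that $W_\varphi\subset\Pol_2$. Otherwise (\ref{first}), with $Z=\Pol_2$, gives a function that contains an exponential or is a polynomial of degree three or four. Both contradict Lemma \ref{flux}(ii).

For $\varphi=x^\gamma$ we have $\Lambda x^k=\sigma(k-\gamma)(k-\gamma+1)x^{k+\gamma-2}$, and we claim that
\[
W_\varphi\subset\mathcal D=\spn\{x^2,x^\gamma\}.
\]
Otherwise apply (\ref{first}) with $Z=\mathcal D$.
\begin{itemize}
\item Let $\mu\neq0$. Since $\Lambda$ is nilpotent on $\mathcal D$, $\chi$ differs by an element of $\mathcal D$ from a non-zero solution of $\Lambda\tilde\chi=\mu\tilde\chi$. This solution is a power of $x$ times a cylinder function of $cx^{1-\gamma/2}$. It grows exponentially in some sector \cite{dlmf}, contrary to Lemma \ref{flux}(ii).
\item Let $\mu=0$. Then $\chi$ contains $x^{\gamma-1}$ or $x^{4-\gamma}$, contrary to Lemma \ref{flux}(i) or (ii).
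\end{itemize}

\noindent
{\bf Step 4. The case where $X$ is a curve and $\varphi=x^2$.}

Fix a branch as in Lemma \ref{span}(b). A {\it mode of level} $r\in(-1,0)$ is a non-zero solution of $(\Lambda+\alpha_0r)\chi=0$. We claim that a mode lying in $W$ is either a constant or a multiple of $x^k$ with $\gamma\leq k<1$.

Indeed, the roots of $\lambda(k)=-\alpha_0r$ have sum $1-4\nu<2\gamma$. Also $\lambda$ increases on $[\gamma,\infty)$, and $\lambda(1)=\alpha_0$. So both roots have real part below $1$, and at most one, necessarily real, has real part at least $\gamma$. For any mode not of the stated form, $|\chi'|$ and $|\chi|^\nu|\chi'|$ tend to infinity along a generic ray into $0$. This contradicts Lemma \ref{flux}(i).

Suppose that some $u_r$ with $-1<r<0$ is non-zero. By (\ref{rec}) the first one, $u_{r_1}=cx^\beta$, is a mode. There are two cases.

\smallskip
(a) $\beta=0$ or $\beta=\gamma$. Then $Z=\spn\{x^2,x^\beta\}$ lies in $W$, and $B(Z,Z)\subset Z$. We claim that $u_r\in Z$ for all $r<0$. The first exception would satisfy $(\Lambda+\alpha_0r)u_r\in Z$, and this operator is invertible on $Z$. So $W$ would contain a mode $x^k$ with $\lambda(k)<\lambda(\beta)$. Since $\lambda(0)<\lambda(\gamma)$, this means $k=0$ and $\beta=\gamma$. But $1$ and $x^\gamma$ cannot both lie in $W$.

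\smallskip
(b) $\gamma<\beta<1$. All of $W$ now tends to zero at $x=0$. At the level $2r_1+1$, the right side of (\ref{rec}) is
\[
c^2\beta(m\beta-\sigma)x^{2\beta-2}+Lu_{2r_1}.
\]
If $r_1\neq-1/2$, then $u_{2r_1}=0$ and $u_{2r_1+1}$ is unbounded at $0$, which is impossible. Hence $r_1=-1/2$, and
\begin{equation}\label{special}
\lambda(\beta)=m+1,\qquad Lx^2=c_1x^{2\beta-2}-\Lambda u_0,\qquad c_1\neq0 .
\end{equation}
The next non-zero $u_r$ with $r<0$, if it existed, would be a mode $c_2x^k$ with $\gamma\leq k<\beta$. At the level $r+1/2$, the right side of (\ref{rec}) would be
\[
cc_2\,[\,2\beta k-\sigma\beta(1-\beta)-\sigma k(1-k)\,]\,x^{\beta+k-2}.
\]
The bracket is positive, because $\sigma(1-\beta)<\sigma(1-k)\leq\gamma\le k$. So $u_{r+1/2}$ would be unbounded at $0$. Thus this branch contributes exactly $\spn\{x^2,x^\beta\}$ to $W$.

\medskip\noindent
{\bf Step 5. Assembly.}

By Lemma \ref{span}, $W$ is the sum of the contributions found in Steps 3 and 4, each with its own center. If none contains a fractional power, then $W\subset\Pol_2$. If one does, take its center as the origin. All of $W$ tends to zero there, so constants do not occur and all the centers coincide. Therefore
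\begin{equation}\label{alt}
W\subset\Pol_2\qquad\text{or}\qquad W\subset\spn\{x^2,x^\gamma,x^\beta\}.
\end{equation}
Here $x^\beta$ occurs only if there is a branch of type (b), and then $\beta$ is fixed by (\ref{special}). The center of a fractional power is real, since $W$ is stable under complex conjugation.

\subsection{The drift}

{\bf Polynomial case.} Let $W\subset\Pol_2$, so that $LW\subset\Pol_2$ by (\ref{LW}). We first show that $\omega$ is a polynomial and that $\psi$ is a polynomial plus a term $c_0x^{-\sigma}$.

If $1\in W$, then $L1=\sigma\omega'$ shows that $\omega$ is a polynomial. If also $x\in W$, then $Lx$ shows that $\psi$ is a polynomial. If instead $W=\spn\{1,x^2\}$ after a real translation, then $Lx^2$ shows that $\sigma\psi+x\psi'$ is a polynomial. This gives the stated form of $\psi$.

If $1\notin W$, Steps 2 to 4 show that $W$ is spanned by two squares. After a complex affine change of $x$, with the corresponding scaling of $p$ and $K$, these are $(x\pm1)^2$. The difference and the sum of $L(x\pm1)^2$ show that
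\[
\psi'+\omega+\sigma x\omega'\qquad\text{and}\qquad2\psi-(x^2-1)\omega'
\]
are polynomials. Hence so is $(x^2-1)\omega''+2mx\omega'+2\omega$. By Lemma \ref{flux}(i), $\omega$ is bounded at $\pm1$. The fact stated after (\ref{geg}) shows that $\omega$ is a polynomial, and then so is $\psi$.

Now let $i$, $j$ and $d\in\{1,2\}$ be the degrees at infinity of $p$, $w$ and $p_t$, for generic $t$. Then $i\geq d$ and $j\geq d-1$. The right side of (\ref{pressure}) has degree exactly $i+j-1$, because $\sigma j+i>0$. Hence $i\leq2$ and $j\leq1$.

If $c_0=0$, then $p$ is quadratic and $K=p'-w$ is affine. If $c_0\neq0$, write $w=w_1x+w_0$, where $w_1$ is not constant in $t$. The coefficient of $x^{-m}$ in (\ref{pressure}) gives $w_0=0$. The coefficient of $x$ then shows that $p$ has no linear term. These are cases (i) and (ii) of Theorem \ref{nonlinear}.

\medskip\noindent
{\bf Fractional case.} Let $x^2,x^k\in W$ with $k\in\{\gamma,\beta\}$. Put $\theta=x\,d/dx$ and $\eta=x\omega$. From (\ref{NLf}),
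\begin{equation}\label{euler}
\begin{aligned}
2(\theta+\sigma)\psi+[\sigma(\theta-1)+2]\,\eta&=Lx^2,\\
k[\theta+\sigma(k-1)]\psi+[\sigma(\theta-1)+k]\,\eta&=x^{2-k}Lx^k .
\end{aligned}
\end{equation}
The determinant of this system is $\sigma(2-k)\Delta_k(\theta)$, where
\[
\Delta_k(\theta)=(\theta-1)(\theta+\sigma+\sigma k)+2k .
\]
By (\ref{LW}) the right sides are finite sums of powers. So $\psi$ is a finite sum of terms $x^l\log^jx$, where $l$ is an exponent on the right or a root of $\Delta_k$. Logarithms occur only at such roots. The difference of the two equations expresses $\eta$ through $\psi$ and the right sides.

We will use the following test. Let $l>\gamma$ be an exponent that carries no logarithm and does not occur in $Lx^2$. Suppose that $x^{2l-2}\notin W$, and that no other pair of exponents of $\psi$ and $\eta$ has sum $2l$. Then the coefficients $\psi_l$ and $\eta_l$ of $x^l$ vanish. Indeed, (\ref{euler}) and $f\in W$ give
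\begin{equation}\label{test}
2(l+\sigma)\psi_l+[\sigma(l-1)+2]\eta_l=0,\qquad(ml-\sigma)\psi_l\eta_l=0,
\end{equation}
and the three numerical coefficients are positive.

\smallskip
{\it Suppose that $x^\gamma\in W$.} Lemma \ref{flux}(i) gives $\psi,\eta=O(x^\gamma)$ at $0$, and hence $Lx^2=O(x^\gamma)$. This rules out (\ref{special}), so $W=\mathcal D$.

We have $\Delta_\gamma=(\theta-\gamma)(\theta-1+2\sigma)$. The exponents of $\psi$ and $\eta$ are therefore among $\gamma$, $2$, $4-\gamma$ and $1-2\sigma$, the last only if it exceeds $\gamma$. The bound at $0$ excludes logarithms. The test removes the last two exponents. Hence $p\in\mathcal D$ and $K\in\spn\{x,x^{\gamma-1}\}$, which is case (iii).

\smallskip
{\it Suppose that $W=\spn\{x^2,x^\beta\}$.} By (\ref{special}), $Lx^2$ contains $x^{2\beta-2}$. By (\ref{LW}), $x^{2-\beta}Lx^\beta$ has exponents among $\beta$, $2$ and $4-\beta$.

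Since $\psi$ is bounded at $0$, the difference of the equations (\ref{euler}) shows that $\eta$ has leading term $\eta_*x^{2\beta-2}$ with $\eta_*\neq0$. The second equation then requires
\begin{equation}\label{sb}
\sigma(2\beta-3)+\beta=0 .
\end{equation}
Together with $\lambda(\beta)=\sigma+2$, this gives $(\beta-2)(\beta^2-7\beta+3)=0$. Thus
\begin{equation}\label{sporadic}
\beta=\frac{7-\sqrt{37}}2\approx0.459,\qquad m=\frac{11+\sqrt{37}}{14}\approx1.220 .
\end{equation}

By (\ref{sb}), $\|w\|\gtrsim|x|^{-\nu\beta}$, so Lemma \ref{flux}(i) gives $\psi=O(x^\beta)$. The roots of $\Delta_\beta$ are non-real, with real part $(1-\sigma-\sigma\beta)/2<\beta$, so they do not occur. The test removes the exponent $4-\beta$. We are left with
\[
p=ax^2+bx^\beta,\qquad K=kx+\beta b_1x^{\beta-1}+\kappa x^{2\beta-3},\qquad\kappa\neq0 .
\]
Eq.\ (\ref{pressure}) is now equivalent to
\begin{equation}\label{conic}
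\begin{gathered}
a=Cb(b-b_1),\qquad\dot a=(\sigma+2)(2a-k)a,\\
\dot b=[(\sigma+2)b-c_*b_1]\,a-k(\beta+\sigma)b,
\end{gathered}
\end{equation}
where
\[
C=\frac{\beta(m\beta-\sigma)}{(2-\beta)\kappa},\qquad c_*=\beta[2+\sigma(\beta-1)] .
\]
Differentiating the first relation gives a polynomial identity in the non-constant function $b$. Its cubic term gives $b_1(2c_*-\sigma-2)=0$. Since $2c_*-\sigma-2=\sigma(\beta^2-\beta-2)\neq0$, we get $b_1=0$. The quadratic term then gives $k(2\beta+\sigma-2)=0$, so $k=0$. This is case (v).

\subsection{One time-dependent coefficient: hypergeometric drifts}\label{oneterm}

It remains to treat $\dim W=1$. Write
\begin{equation}\label{line}
p=\varphi(x)\,[a(t)-\xi(x)],
\end{equation}
with $\varphi>0$ on $I$. Since $a$ is not constant, (\ref{abstract}) shows that $\varphi$ is a profile and that
\begin{equation}\label{ric}
\dot a=R(a)=\alpha a^2+r_1a+r_0 .
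\end{equation}

If $\xi$ is constant, we absorb it in $a$. Then $r_0=0$, and (\ref{pressure}) reduces to $(K\varphi^\nu)'=-\nu r_1\varphi^\nu$. That is,
\begin{equation}\label{sep}
K=\varphi^{-\nu}\Big(c-\nu r_1\int\varphi^\nu dx\Big).
\end{equation}

Otherwise we may assume $\xi'\neq0$. Eq.\ (\ref{pressure}) is a quadratic identity in $a-\xi$. Its quadratic term is the profile equation. Its constant term gives $w=\varphi'\,(a-\xi)-R(\xi)/\xi'$, that is,
\begin{equation}\label{drift}
K=\frac{R(\xi)}{\xi'}-\varphi\,\xi' .
\end{equation}
Its linear term is
\[
-m\varphi\varphi'\xi'-\sigma\varphi\,(R/\xi')'-\varphi'R/\xi'=R_\xi\,\varphi .
\]
Regard $M=\int\varphi^\nu dx$ as a function of $\xi$. By (\ref{j}), $\varphi^\nu\varphi'=\nu\alpha M+j_0$ with $j_0$ constant. Multiplying the linear term by $\nu\varphi^{\nu-1}/\xi'$, we obtain the {\it linear} equation
\begin{equation}\label{hyper}
R\,M_{\xi\xi}+(1+\nu)\,(R_\xi M_\xi+\nu\alpha M+j_0)=0 .
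\end{equation}
Conversely, a profile, a polynomial $R$ as in (\ref{ric}) and a non-constant solution of (\ref{hyper}) determine $\xi(x)$. They then give a drift (\ref{drift}) and a solution (\ref{line}).

For $\alpha\neq0$ we can take $j_0=0$. If $R$ has distinct roots $a_1,a_2$ and we send them to $0$ and $1$, then (\ref{hyper}) is Gauss's equation with parameters $(\nu,\nu+1;\nu+1)$. This is the degenerate type that appears in (\ref{ansatz}). Its general solution is
\[
M=A_1(\xi-a_1)^{-\nu}+A_2(\xi-a_2)^{-\nu}.
\]
For a double root, the second term becomes $A_2(\xi-a_1)^{-\nu-1}$. For $\alpha=0$, (\ref{hyper}) is a first order equation for $M_\xi$. The travelling wave of \cite{pr} is the simplest instance, with $\varphi=1$ and $R$ constant.

We have proved the necessity part of the following theorem. Sufficiency and the equations for the coefficients follow by substitution in (\ref{pressure}).

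\begin{theorem}\label{nonlinear}
Let $m>1$ and let $K$ be analytic. On a subinterval, and up to a real translation and a reflection of $x$, the non-stationary solutions of (\ref{pressure}) of finite rank are exactly the non-stationary members of the following list. In {\rm(i)--(iii)}, $\dot a=(m+1)(2a-k)a$.
\begin{enumerate}
\item[\rm(i)] $K=kx+k_0$ and $p=ax^2+bx+c$, where
\[
\dot b=m(2a-k)b+2a(b-k_0),\qquad\dot c=\sigma(2a-k)c+b(b-k_0).
\]
\item[\rm(ii)] $K=kx+\kappa x^{-m}$ and $p=ax^2+c-\nu\kappa x^{-\sigma}$, where $\dot c=\sigma(2a-k)c$.
\item[\rm(iii)] $K=kx+\kappa x^{-1/m}$ and $p=ax^2+bx^\gamma$, where
\[
\dot b=\lambda(\gamma)ab-(\gamma+\sigma)kb-(2-\gamma)\kappa a .
\]
\item[\rm(iv)] $p=\varphi\,(a-\xi)$, where $\varphi$ is a profile and $a$ solves (\ref{ric}). Either $\xi=r_0=0$ and $K$ is given by (\ref{sep}), or $\xi$ and $K$ are given by (\ref{hyper}) and (\ref{drift}).
\item[\rm(v)] Only for $m$ and $\beta$ as in (\ref{sporadic}): $K=\kappa x^{2\beta-3}$ with $\kappa\ne0$, and
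\[
p=Cb^2x^2+bx^\beta,\qquad\dot b=(m+1)Cb^3,\qquad C=\frac{\beta(m\beta-\sigma)}{(2-\beta)\kappa}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $m>1$, let $K$ be analytic on $\mathbb R$, and let $p$ be analytic and of finite rank on $\mathbb R\times J$. Suppose that $g=(2\sigma\max(p,0)/Qm)^\nu$ is non-stationary, has mass one at all times, and solves (\ref{fp}) where it is positive. Then $K$ is affine and $g$ is a $q$-Gaussian, that is, $p$ is quadratic in $x$.
\end{corollary}

\begin{proof}
By analyticity, (\ref{pressure}) holds on all of $\mathbb R\times J$. The members of (ii), (iii) and (v) that are analytic on $\mathbb R$ belong to (i). In (iv), a profile that is analytic on $\mathbb R$ cannot change sign, since only squares have regular zeros. The mass is then strictly monotone in $a$, so it cannot be constant.
\end{proof}

\section{Conclusions}

For $m\geq1$ we have determined exactly how far the hypergeometric solutions of \cite{pr} extend to variable drifts and to arguments with any finite number of separated terms.

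In the linear case, the admissible drifts are logarithmic derivatives of confluent hypergeometric functions or of their limits, unless the solution is a single mode.

In the non-linear case they are the three elementary families (i)--(iii), the drifts (iv) built from profiles and from Eq.\ (\ref{hyper}), and the sporadic power law (v). On the whole line, the $q$-Gaussians of \cite{pp,tb} are the only non-stationary normalized solutions with analytic pressure of finite rank. In particular, a quartic potential has none.

The range $m<1$ is not covered, and the list is different there. For example, for $m=1/3$ the cubic drift $K=\kappa x^3$ preserves the pressures $a(t)x^2+c(t)$. We also leave open the case of several space dimensions.

\begin{thebibliography}{99}
\bibitem{risken} H. Risken, {\it The Fokker-Planck Equation}, Springer, Berlin, 1989.
\bibitem{pp} A. R. Plastino and A. Plastino, Physica A {\bf 222} (1995) 347.
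\bibitem{pr} A. Plastino and M. C. Rocca, {\it Hypergeometric foundations of Fokker-Plank like equations}, arXiv:1511.00027.
\bibitem{bluman} G. W. Bluman, Int. J. Non-Linear Mech. {\bf 6} (1971) 143.
\bibitem{craddock} M. Craddock and K. A. Lennox, Ann. Appl. Probab. {\bf 19} (2009) 127.
\bibitem{tb} C. Tsallis and D. J. Bukman, Phys. Rev. E {\bf 54} (1996) R2197.
\bibitem{ow} A. Ohara and T. Wada, {\it Information geometry of $q$-Gaussian densities and behaviors of solutions to related diffusion equations}, arXiv:0810.0624.
\bibitem{lenzi} E. K. Lenzi, L. C. Malacarne, R. S. Mendes and I. T. Pedron, {\it Anomalous diffusion, nonlinear fractional Fokker-Planck equation and solutions}, arXiv:cond-mat/0208332.
\bibitem{ivanova} N. M. Ivanova, {\it Exact solutions of diffusion-convection equations}, arXiv:0710.4000.
\bibitem{gs} V. A. Galaktionov and S. R. Svirshchevskii, {\it Exact Solutions and Invariant Subspaces of Nonlinear Partial Differential Equations in Mechanics and Physics}, Chapman \& Hall/CRC, 2007.
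\bibitem{qe} C. Qu and P. G. Est\'evez, Nonlinear Anal. {\bf 57} (2004) 549.
\bibitem{polyanin} A. D. Polyanin, {\it Functional separation of variables in nonlinear PDEs: general approach, new solutions of diffusion-type equations}, arXiv:2001.01645.
\bibitem{filipovic} D. Filipovi\'c, Math. Finance {\bf 12} (2002) 341.
\bibitem{deppman} A. Deppman, {\it Exact $q$-exponential multi-mode solutions with independent centres and power-law relaxation in the Plastino-Plastino equation}, arXiv:2512.21353.
\bibitem{dlmf} {\it NIST Digital Library of Mathematical Functions}, Chapters 10, 13 and 15.
\bibitem{frank} T. D. Frank, {\it Nonlinear Fokker-Planck Equations}, Springer, Berlin, 2005.
\bibitem{jouanolou} J. P. Jouanolou, {\it \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.
\end{thebibliography}

\end{document}
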